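\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gr}{\mathcal{G}r}
\newcommand{\MS}{\mathcal S}
\newcommand{\MF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\Ker}{\operatorname{Ker}_{\ZZ}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ab}{\mathbf a}
\newcommand{\cb}{\mathbf c}

\begin{document}

\title[Bouquets and strongly robust toric ideals]{A short proof of the bouquet characterization of strongly robust toric ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrovi\'c, Thoma and Vladoiu showed that strong robustness of a toric ideal is equivalent to each of two conditions on its bouquet ideal, one about semiconformal decompositions and one about fibers. We prove their theorem by observing that all three conditions ask the same system of linear inequalities to have only its two obvious solutions. The argument applies to every integer matrix, positively graded or not, and quotes only the fact that reduced Gr\"obner bases lie in the Graver basis. We also give brief proofs of their other three principal results on bouquets.
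\end{abstract}
\maketitle

\section*{Introduction}

The toric ideal $I_A$ of an integer matrix $A$ is \emph{strongly robust} when its Graver basis $\Gr(A)$, its universal Gr\"obner basis, all its reduced Gr\"obner bases and all its minimal Markov bases are one and the same set. Lawrence liftings supply the classical examples \cite[Theorem 7.1]{St}. Petrovi\'c, Thoma and Vladoiu \cite{PTV} characterized all strongly robust toric ideals by means of bouquets. The purpose of this note is to give a short proof of that characterization, starting from the definitions.

\subsection*{The statements}
The columns of $A$ fall into classes $B_1,\dots,B_s$, called bouquets, each of which is free, mixed or non-mixed. Collapsing every bouquet to one column produces a matrix $A_B$, together with a linear map $B\colon\ZZ^s\to\ZZ^n$. The definitions are recalled in Sections~\ref{sec:bouquets} and~\ref{sec:robust}. We keep the lettering of \cite{PTV} for the theorems.

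\smallskip
\noindent\textbf{Theorem A} (Theorem~\ref{thm:A})
\textit{The map $B$ identifies the integer kernel, the Graver basis and the circuits of $A_B$ with those of $A$.}

\smallskip
\noindent\textbf{Theorem D} (Theorem~\ref{thm:D})
\textit{Let $S$ be the set of indices of the mixed bouquets of $A$. Then the following three conditions are equivalent: $(a)$ no vector of $\Gr(A_B)$ admits a proper semiconformal decomposition that is conformal at every $k\in S$; $(b)$ $I_A$ is strongly robust; $(c)$ $I_{A_B}$ is $S$-Lawrence.}

\subsection*{One system of inequalities}
For $u\in\Ker(A_B)$, consider the vectors $v\in\Ker(A_B)$ satisfying
\[
v_k\le u_k^+\ \text{ for all }k,\qquad -v_k\le u_k^-\ \text{ for all }k\in S.
\]
They parametrize the decompositions $u=v+(u-v)$ that occur in (a), the points $u^+-v$ that occur in (c), and the whole fiber of $B(u)^+$, which governs (b). Each condition says that $0$ and $u$ are the only solutions when $u\in\Gr(A_B)$.

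The proof in \cite[Section 4]{PTV} treats $S=\emptyset$ and $S\ne\emptyset$ separately. The first case uses the theory of stable toric ideals, and the second consists of four implications proved by sign analysis. It also draws on the description of indispensable binomials by semiconformal decompositions \cite{CTV} and by fibers \cite{CKT}, and on the theory of lattice ideals without a positive grading \cite{CTV1}. We assume none of these results, and none from \cite{PTV}. The one fact about toric ideals that we quote is the following \cite[Corollary 4.4 and Lemma 4.6]{St}:
\begin{equation}\tag{G}\label{G}
\parbox{0.8\textwidth}{\itshape Each element of a reduced Gr\"obner basis of $I_A$ has the form $x^{z^+}-x^{z^-}$ with $z\in\Gr(A)$.}
\end{equation}
Theorems A and D are proved in full in Sections~\ref{sec:bouquets} and~\ref{sec:robust}. Section~\ref{sec:more}, which is not needed for them, treats Theorems B and C of \cite{PTV}.

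\subsection*{Earlier work}
All four theorems are due to \cite{PTV}, and the ingredients of our proof have precedents. The substitution $v\mapsto u^+-v$ is already used there to compare (a) with (c). The closest later work we know is that of Kosta, Thoma and Vladoiu \cite{KTV}, who show that Markov bases, and strong robustness, depend only on the bouquet ideal and the types of the bouquets. The inequalities above appear, spread over five cases, in their transfer of Markov bases \cite[Section 2]{KTV}; related arguments are in \cite[Section 4]{KTV2} and \cite[Section 4]{CKM}. Describing fibers by inequalities on a lattice is standard \cite[Section 2.2]{RS}, as is the link between upper bounds and Lawrence liftings \cite{RY}. Lemma~\ref{lem:robust} is known too: it follows from \cite[Corollary 2.10]{CKT} and \cite{CTV1}, and Sullivant \cite{Su} defines indispensability by two-point fibers. We prove it directly so that no work is left in a reference. Our contribution is the reduction of all three conditions to a single set.

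\section{The bouquet map}\label{sec:bouquets}

Fix a field $K$ and a matrix $A\in\ZZ^{m\times n}$. For an integer or an integer vector $z$, put $z^+=\max(z,0)$ and $z^-=(-z)^+$; maxima and inequalities are taken coordinatewise. The ideal $I_A\subset K[x_1,\dots,x_n]$ is generated by the binomials $f_z=x^{z^+}-x^{z^-}$ with $z\in\Ker(A)$.

A decomposition $u=v+w$ into kernel vectors is \emph{proper} if $v,w\neq0$. It is \emph{conformal at $k$} if $v_kw_k\ge0$, and \emph{semiconformal at $k$} if $v_k>0$ implies $w_k\ge0$, or equivalently if $w_k<0$ implies $v_k\le0$ \cite{HS}. When no index is named, the property is required at all of them. Semiconformality at $k$ says that $v_k\le0$ or $v_k\le u_k$, and conformality at $k$ says that $v_k$ lies between $0$ and $u_k$. Thus
\begin{equation}\label{eq:sc}
\begin{aligned}
\text{semiconformal at }k&\iff v_k\le u_k^+,\\
\text{conformal at }k&\iff v_k\le u_k^+\ \text{ and }\ -v_k\le u_k^-.
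\end{aligned}
\end{equation}
The \emph{Graver basis} $\Gr(A)$ consists of the nonzero kernel vectors without a proper conformal decomposition. A \emph{circuit} is a nonzero kernel vector with minimal support and coprime entries.

We refer to the columns of $A$ by their indices. A \emph{co-vector} is an element of the rational row space of $A$, that is, a rational vector orthogonal to $\Ker(A)$.

\begin{Definition}[{\cite[Definition 1.1]{PTV}}]
Join two indices $i\neq j$ by an edge if $\{i,j\}$ is the support of a co-vector. This means that there are $\alpha,\beta\ne0$ with
\begin{equation}\label{eq:edge}
\alpha z_i+\beta z_j=0\quad\text{for all }z\in\Ker(A).
\end{equation}
The connected components $B_1,\dots,B_s$ of this graph are the \emph{bouquets}. A bouquet is \emph{free} if every kernel vector vanishes on it. Any other bouquet is \emph{mixed} if $\alpha\beta>0$ for one of its edges, and \emph{non-mixed} otherwise.
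\end{Definition}

By \eqref{eq:edge}, the coordinates indexed by one bouquet are fixed nonzero multiples of each other on $\Ker(A)$. So if $B_k$ is not free, the restrictions of the kernel vectors to $B_k$ span a line, whose nonzero vectors have no zero entry. Let $\cb_{B_k}\in\ZZ^n$ be the primitive integer vector on this line with positive first entry, extended by zeros. (In \cite{PTV} this vector is obtained by normalizing the restriction of a basis vector of the kernel.) If $B_k$ is free, let $\cb_{B_k}$ be any integer vector with support $B_k$ whose first nonzero entry is positive.

For $i\in B_k$, write $c_i$ for the $i$-th entry of $\cb_{B_k}$. Along an edge of a non-free bouquet we have $\alpha c_i+\beta c_j=0$, so $\alpha\beta>0$ exactly when $c_ic_j<0$. Since bouquets are connected,
\begin{equation}\label{eq:signs}
\parbox{0.8\textwidth}{\itshape every bouquet contains an $i$ with $c_i>0$, and a non-free bouquet contains an $i$ with $c_i<0$ if and only if it is mixed.}
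\end{equation}
Finally, let $A_B$ be the matrix with columns $\ab_{B_k}=A\cb_{B_k}$, and for $u\in\ZZ^s$ put $B(u)=\sum_k u_k\cb_{B_k}$. Then
\[
A_Bu=A\,B(u),\qquad B(u)_i=c_iu_k\quad\text{for }i\in B_k.
\]

\begin{Theorem}[{\cite[Theorems 1.9 and 1.11]{PTV}}]\label{thm:A}
The map $B$ restricts to an isomorphism $\Ker(A_B)\to\Ker(A)$. It carries $\Gr(A_B)$ onto $\Gr(A)$, and the circuits of $A_B$ onto the circuits of $A$.
\end{Theorem}

\begin{proof}
The restriction of $z\in\Ker(A)$ to $B_k$ is an integer multiple of $\cb_{B_k}$: it is zero if $B_k$ is free, and otherwise it is an integer vector on the line spanned by the primitive vector $\cb_{B_k}$. Hence $z$ lies in the image of $B$. As $B$ is injective and $A_Bu=A\,B(u)$, we obtain the isomorphism.

Since $B(v)_iB(w)_i=c_i^2v_kw_k$, conformal decompositions correspond, and so do Graver bases. Since $\supp B(u)=\bigcup_{u_k\ne0}B_k$, vectors of minimal support correspond. A nonzero kernel vector has coprime entries exactly when it is not $d$ times a kernel vector for any $d\ge2$, and isomorphisms preserve this property.
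\end{proof}

\section{Three descriptions of strongly robust toric ideals}\label{sec:robust}

The \emph{fiber} of $t\in\NN^n$ is the set of vectors in $\NN^n$ having the same image under $A$:
\[
\MF_A(t)=\{t-v:\ v\in\Ker(A),\ v\le t\}.
\]
A \emph{Markov basis} is a finite set $\MM\subset\Ker(A)$ such that the $f_v$ with $v\in\MM$ generate $I_A$. It is \emph{minimal} if it is so with respect to inclusion. The intersection of the minimal Markov bases is the set $\MS(A)$ of \emph{indispensable} elements. When comparing bases we identify $z$, $-z$ and $f_z$.

\begin{Lemma}\label{lem:robust}
For any integer matrix $A$, the following are equivalent:
\begin{enumerate}
\item[(i)] $I_A$ is strongly robust;
\item[(ii)] $\Gr(A)=\MS(A)$;
\item[(iii)] $\MF_A(z^+)=\{z^+,z^-\}$ for every $z\in\Gr(A)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is immediate.

(ii)$\Rightarrow$(iii): Suppose that $z\in\Gr(A)$ and that $\MF_A(z^+)$ has a third point $t$. The kernel vectors $v=z^+-t$ and $w=t-z^-$ differ from $z$, and
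\[
f_z=(x^{z^+}-x^t)+(x^t-x^{z^-})\in(f_v,f_w).
\]
We may assume that they also differ from $-z$. Indeed, otherwise $t$ equals $2z^+-z^-$ or $2z^--z^+$, so $z^-=0$ or $z^+=0$, and we can use $t=3(z^++z^-)$ instead, for which $\{v,w\}=\{3z,-2z\}$. Hence the binomials of $\Ker(A)\setminus\{\pm z\}$ generate $I_A$. Finitely many of them suffice, so some minimal Markov basis omits $z$, contrary to (ii).

(iii)$\Rightarrow$(i): Let $\MM$ be a Markov basis and $z\in\Gr(A)$. Since $f_z\in I_A$, its term $x^{z^+}$ is divisible by a term of some $f_v$ with $0\ne v\in\MM$. After a change of sign, $v\le v^+\le z^+$. Then $z^+-v$ is a point of $\MF_A(z^+)$ other than $z^+$, so $v=z$. Thus every Markov basis contains $\Gr(A)$. By \eqref{G}, every reduced Gr\"obner basis is a Markov basis contained in $\Gr(A)$. It therefore equals $\Gr(A)$, and so does the universal Gr\"obner basis, which is their union. In particular $\Gr(A)$ is a Markov basis, and hence the only minimal one.
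\end{proof}

\begin{Definition}[{\cite[Definition 4.1]{PTV}}]
Let $T$ be an integer matrix with $s$ columns and let $S\subset\{1,\dots,s\}$. The ideal $I_T$ is \emph{$S$-Lawrence} if, for every $u\in\Gr(T)$, the only points $t\in\MF_T(u^+)$ with $t_k\le|u_k|$ for all $k\in S$ are $u^+$ and $u^-$.
\end{Definition}

\begin{Theorem}[{\cite[Theorem 4.2]{PTV}}]\label{thm:D}
Let $A$ be any integer matrix, and let $S=\{k: B_k\text{ is mixed}\}$. The following are equivalent:
\begin{enumerate}
\item[(a)] no $u\in\Gr(A_B)$ admits a proper semiconformal decomposition that is conformal at every $k\in S$;
\item[(b)] $I_A$ is strongly robust, that is, its Graver basis equals its universal Gr\"obner basis, each of its reduced Gr\"obner bases and each of its minimal Markov bases;
\item[(c)] $I_{A_B}$ is $S$-Lawrence.
\end{enumerate}
\end{Theorem}

\begin{proof}
For $u\in\Gr(A_B)$ put
\[
Q(u)=\{v\in\Ker(A_B):\ v\le u^+,\ \text{ and }-v_k\le u_k^-\text{ for all }k\in S\}.
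\]
This set contains $0$ and $u$. We show that each of the three conditions says
\begin{equation}\tag{$*$}\label{star}
Q(u)=\{0,u\}\quad\text{for every }u\in\Gr(A_B).
\end{equation}

(a) By \eqref{eq:sc}, the decomposition $u=v+(u-v)$ is semiconformal, and conformal at every $k\in S$, exactly when $v\in Q(u)$. It is proper exactly when $v\ne0,u$.

(c) The points of $\MF_{A_B}(u^+)$ are the vectors $t=u^+-v$ with $v\in\Ker(A_B)$ and $v\le u^+$. The bound $t_k\le|u_k|=u_k^++u_k^-$ reads $-v_k\le u_k^-$. The points $u^+,u^-$ come from $v=0,u$.

(b) By Theorem~\ref{thm:A}, the points of $\MF_A(B(u)^+)$ are the vectors $B(u)^+-B(v)$ with $v\in\Ker(A_B)$ and
\[
c_iv_k\le(c_iu_k)^+\quad\text{for all }k\text{ and all }i\in B_k.
\]
Divided by $|c_i|$, this inequality reads $v_k\le u_k^+$ if $c_i>0$, and $-v_k\le u_k^-$ if $c_i<0$; on a free bouquet both read $0\le0$. By \eqref{eq:signs}, these are the inequalities defining $Q(u)$. So $\MF_A(B(u)^+)$ is in bijection with $Q(u)$. As $B(u)$ runs through $\Gr(A)$, Lemma~\ref{lem:robust} shows that (b) is equivalent to \eqref{star}.
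\end{proof}

The following small variant of \cite[Example 4.3(a)]{PTV} displays the three readings of $Q(u)$.

\begin{Example}
The matrix
\[
A=\begin{pmatrix}3&0&4&0&5\\1&1&0&0&0\\0&0&1&1&0\end{pmatrix}
\]
has bouquets $\{1,2\}$, $\{3,4\}$, $\{5\}$, and $B(u)=(u_1,-u_1,u_2,-u_2,u_3)$. Thus $S=\{1,2\}$, and $A_B$ is $(3\ 4\ 5)$ followed by two zero rows. For the Graver element $u=(4,-3,0)$ one finds $Q(u)=\{0,v,u\}$ with $v=(3,-1,-1)$. The extra solution $v$ violates (a) as the decomposition $u=(3,-1,-1)+(1,-2,1)$. It violates (c) as the point $u^+-v=(1,1,1)$. It violates (b) as the third point $(1,3,1,2,1)$ in the fiber of $B(u)^+=(4,0,0,3,0)$.
\end{Example}

\begin{Remark}\label{rem:sub}
We never used the maximality of the connected sets $B_k$. The definitions of $\cb_{B_k}$ and $\ab_{B_k}$, and both theorems, therefore apply to any partition of the columns into cliques of the graph, called \emph{subbouquets} in \cite{PTV}.
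\end{Remark}

\section{Prescribed bouquets and stable toric ideals}\label{sec:more}

We close with Theorems B and C of \cite{PTV}. The first is proved there by exhibiting an explicit block matrix. For existence it is enough to choose a basis.

\begin{Theorem}[{\cite[Theorem 2.1]{PTV}}]
For $k=1,\dots,s$, let $\ab_k\in\ZZ^m$, and let $\cb_k\in\ZZ^{m_k}$ be primitive, with no zero entry and with positive first entry. Put $q=\sum_k m_k$ and regard $\cb_k$ as a vector in the $k$-th block of $\ZZ^q$. Then there is a matrix $A\in\ZZ^{(m+q-s)\times q}$ for which the blocks are subbouquets, with $\cb_{B_k}=\cb_k$ and $\ab_{B_k}=(\ab_k,0)$.
\end{Theorem}

\begin{proof}
Extending each $\cb_k$ to a basis of its block, we get a basis $\cb_1,\dots,\cb_s,d_1,\dots,d_{q-s}$ of $\ZZ^q$. Define $A$ by $A\cb_k=(\ab_k,0)$ and $Ad_j=(0,e_j)$, where the $e_j$ are the unit vectors of $\ZZ^{q-s}$. Every kernel vector is then a combination of the $\cb_k$. So any two indices of a block satisfy a relation \eqref{eq:edge}, and the blocks are cliques. The equality $\cb_{B_k}=\cb_k$ holds by definition if $B_k$ is not free, and is an admissible choice if it is free.
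\end{proof}

The ideal $I_A$ is \emph{stable} if no bouquet of $A$ is mixed. The substitution $\phi$ below is used in \cite{PTV} to transfer free resolutions. It transfers Markov and Gr\"obner bases as well.

\begin{Theorem}[{\cite[Theorems 3.7 and 3.11]{PTV}}]
If $I_A$ is stable, then $B$ matches the Graver basis, the circuits, the minimal Markov bases, the indispensable elements, the reduced Gr\"obner bases and the universal Gr\"obner basis of $A_B$ with those of $A$. If moreover $\Ker(A)\cap\NN^n=\{0\}$, then the substitution $y_k\mapsto x^{\cb_{B_k}}$ turns the minimal graded free resolution of $I_{A_B}\subset K[y_1,\dots,y_s]$ into that of $I_A$.
\end{Theorem}

\begin{proof}
Theorem~\ref{thm:A} covers Graver bases and circuits. By \eqref{eq:signs} we may take all $c_i>0$, since the choice on a free bouquet affects neither $\Ker(A_B)$ nor the values of $B$ on it. Let $R=K[y_1,\dots,y_s]$ and $P=K[x_1,\dots,x_n]$, and define $\phi\colon R\to P$ by $\phi(y^p)=x^{B(p)}$. Then $\phi(f_u)=f_{B(u)}$, so $I_A=I_{A_B}P$.

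Subtracting each $\cb_{B_k}$ as often as possible writes any vector of $\NN^n$ uniquely as $r+B(p)$, where $p\in\NN^s$ and where $r\in\NN^n$ satisfies $r\not\ge\cb_{B_k}$ for all $k$. Hence $P$ is a free $R$-module on these monomials $x^r$, and
\begin{equation}\label{eq:free}
JP=\bigoplus_r x^r\phi(J)\quad\text{for every ideal }J\subset R.
\end{equation}
In particular $JP$ determines $J$. So $\MM$ is a Markov basis of $A_B$ if and only if $B(\MM)$ is one of $A$. This settles minimal Markov bases and indispensable elements.

A monomial order on $P$ restricts through $\phi$ to one on $R$. Distinct summands in \eqref{eq:free} share no monomial, so the leading monomial of a nonzero element of $I_A$ is $x^r\phi(\operatorname{in}(g))$ for some $r$ and some nonzero $g\in I_{A_B}$. Hence $\phi$ sends the reduced Gr\"obner basis of $I_{A_B}$ to a Gr\"obner basis of $I_A$, which is reduced because $B(p)\le B(p')$ is equivalent to $p\le p'$. It remains to see that every monomial order $\prec$ on $R$ is such a restriction. Choose $i_k\in B_k$, let $N=\prod_k c_{i_k}$, and put $\pi(t)=(Nt_{i_k}/c_{i_k})_k\in\NN^s$ for $t\in\NN^n$. Order the monomials $x^t$ by comparing the $y^{\pi(t)}$ under $\prec$, with ties broken lexicographically. Since $\pi(B(p))=Np$, this monomial order restricts to $\prec$.

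Finally, if $\Ker(A)\cap\NN^n=\{0\}$ then also $\Ker(A_B)\cap\NN^s=\{0\}$, and $\phi$ respects the gradings by the columns of $A_B$ and $A$. Tensoring with the free module $P$ preserves exactness. It preserves minimality because $\phi(y_k)\in(x_1,\dots,x_n)$ for all $k$.
\end{proof}

\end{document}
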